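# A short proof of the semiclassical propagation of coherent states with spin-orbit interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bolte and Glaser on coherent states evolving under a spin-orbit Hamiltonian, to any order $\hbar^{N/2}$ and up to the Ehrenfest time. A single Taylor expansion covers both the limit with fixed spin $s$ and the limit with fixed $\hbar s$. In the second limit the original statement is known to be false. We prove a corrected version under the same hypotheses, and determine exactly when the original leading-order approximation is valid.

## 1 Introduction

For small $\hbar$ a Gaussian wave packet follows a classical trajectory, and its shape follows the linearised flow. Rigorous versions of this principle go back to Hepp [Hep74] and Hagedorn [Hag81]. Combescure and Robert [CR97] proved it for general Weyl operators up to the Ehrenfest time $\frac1{6\lambda}|\log\hbar|$, where $\lambda$ is the largest Lyapunov exponent. See [Rob07, CR21] for accounts of the theory and [Tab26] for recent work on longer times.

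Bolte and Glaser [BG05] considered particles with spin $s$ and Hamiltonians

$$\hat H=H_0(\hat x,\hat\xi)+\mathbf C(\hat x,\hat\xi)\cdot\hat{\mathbf S}.$$

Their main result approximates the evolution of a product of coherent states, first to order $\sqrt\hbar$ and then to any order. It is stated for fixed $s$ in their Theorems 4.3 and 4.4, and for fixed $\hbar s$ in their Theorems 4.7 and 4.8. The argument uses a Dyson series, a matrix-valued Egorov theorem, phase-space cut-offs, an operator estimate from [CR97], and steepest descent on products of spheres.

The fixed-spin result was revisited in [CR21, Ch. 14] within the theory of systems. For fixed $\hbar s$, Robert [Rob24] found that Lemma 4.5 and Theorem 4.7 of [BG05] are false, because spin and orbit become entangled at leading order. The four statements therefore cannot all be proved as printed. We prove the following under the hypotheses of [BG05].

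- For fixed $s$ we obtain both theorems, with their time dependence, their Ehrenfest times and the stated form of the approximants. One summation limit must be read as $N$ instead of $N-1$, and we show that this is necessary.
- For fixed $\hbar s$ we obtain the same bounds to all orders, once the flow is linearised in the spin directions as well as the orbital ones. We know of no earlier proof of this.
- The error estimate of their Theorem 4.7 is proved along every trajectory on which it is true.

The outline of the proof is the classical one: move with the trajectory, solve transport equations, and apply Duhamel's formula [Hep74, Hag81, Rob07]. Three choices shorten it. First, we treat $\sqrt\hbar$ as one more Taylor variable, so that the spin terms need no expansion of their own. Second, all amplitudes lie in fixed finite-dimensional spaces, so that the Hilbert–Schmidt norm is the only operator bound needed. Third, we represent a large spin by the boson of Dyson and Maleev [Dys56, Mal58]. This representation is exact and polynomial, so no asymptotic analysis on the sphere occurs.

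Dyson's formalism was applied around spin-coherent states by Michoel and Nachtergaele [MN04]. Squeezed spin states and their propagation were studied by another method in [RU20].

Section 2 states the hypotheses and section 3 describes the coherent states. In section 4 we prove one expansion and apply it to both limits. Section 5 compares the two limits, and an appendix identifies the linearised flow.

## 2 Background

We write $\operatorname{op}_\hbar$ for Weyl quantisation, $\operatorname{op}=\operatorname{op}_1$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Spaces of Schwartz functions, possibly vector-valued, are denoted by $\mathscr S$. Throughout, $t\ge0$ and $0<\hbar\le1$. The constants implied by $\lesssim$ are independent of $t$ and $\hbar$, and of $s$ when $\hbar s$ is fixed.

Let $\pi_s$ be the irreducible representation of $\mathrm{SU}(2)$ on $\mathbb C^{2s+1}$, and let $\hat S_k=\hbar\,\mathrm d\pi_s(\sigma_k/2)$ be the spin operators. On $\mathcal H=L^2(\mathbb R^d)\otimes\mathbb C^{2s+1}$ we consider $\hat H=\operatorname{op}_\hbar[H]$ with $H=H_0+\mathbf C\cdot\hat{\mathbf S}$. The functions $H_0$ and $\mathbf C$ are real and smooth, and for all $\alpha$

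$$|\partial^\alpha H_0|+|\partial^\alpha\mathbf C|\lesssim m,\qquad m(x,\xi)=\langle x\rangle^{M_x}\langle\xi\rangle^{M_\xi}. \tag{2.1}$$

As in [BG05], $\hat H$ also denotes the self-adjoint extension from $\mathscr S$. We do not use its uniqueness. The two regimes, with their ellipticity conditions, are:

**(I)** $s$ is fixed and $|H_0+i|\gtrsim m$. Here we put $S=0$.

**(II)** $S=\hbar s>0$ is fixed and $\|(H+i)^{-1}\|\lesssim 1/m$.

In both regimes set $H_{\rm so}(z,\mathbf n)=H_0(z)+S\,\mathbf n\cdot\mathbf C(z)$ for $z=(q,p)\in\mathbb R^{2d}$ and $\mathbf n\in\mathrm S^2$. We fix a solution $(z(t),\mathbf n(t))$ of

$$\dot q=\partial_pH_{\rm so},\qquad \dot p=-\partial_qH_{\rm so},\qquad \dot{\mathbf n}=\mathbf C(z)\times\mathbf n. \tag{2.2}$$

In (I) this is the flow $\Phi_0^t$ of $H_0$ driving a spin precession. In (II) it is the coupled flow $\Phi^t_{\rm so}$.

In either case $|H_{\rm so}+i|\gtrsim m$. Indeed, in (II) the eigenvalues of $H(z)$ are $H_0+\hbar k|\mathbf C|$ with $k=-s,\dots,s$. As $s\to\infty$ they become dense in the range of $H_{\rm so}(z,\cdot)$.

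Since $H_{\rm so}$ is conserved, $m(z(t))$ is bounded. By (2.1) so is $\dot z$, and the trajectory exists for all times. With $\mu=|M_x|+|M_\xi|$, Peetre's inequality $m(z+w)\lesssim m(z)\langle w\rangle^\mu$ gives

$$|\partial^\alpha H_0(z(t)+w)|+|\partial^\alpha\mathbf C(z(t)+w)|\lesssim\langle w\rangle^\mu. \tag{2.3}$$

Finally, let $\Psi$ be a $C^1$ curve in $\mathscr S$. Differentiating $e^{it\hat H/\hbar}\Psi(t)$ yields Duhamel's inequality

$$\|e^{-it\hat H/\hbar}\Psi(0)-\Psi(t)\|\le\frac1\hbar\int_0^t\|(\hat H-i\hbar\partial_{t'})\Psi(t')\|\,\mathrm dt'. \tag{2.4}$$

## 3 Coherent states

The state to be approximated is

$$\psi(t)=e^{-it\hat H/\hbar}\bigl(\varphi^B_{z(0)}\otimes\phi_{\mathbf n(0)}\bigr).$$

We describe the two factors of the initial state in turn.

### 3.1 Gaussian coherent states

For a complex symmetric matrix $B$ with $\operatorname{Im}B>0$, put

$$\gamma_B(y)=\pi^{-d/4}(\det\operatorname{Im}B)^{1/4}e^{iy\cdot By/2},\qquad (T_zu)(x)=\hbar^{-d/4}e^{ip\cdot(x-q)/\hbar}\,u\Bigl(\frac{x-q}{\sqrt\hbar}\Bigr).$$

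The operator $T_z$ is unitary and $\varphi_z^B=T_z\gamma_B$. Write $w=(y,\eta)$. A change of variables and a differentiation give

$$T_z^*\operatorname{op}_\hbar[f]\,T_z=\operatorname{op}[f(z+\sqrt\hbar w)],\qquad i\hbar\,T_z^*\partial_tT_z=\operatorname{op}\bigl[p\cdot\dot q+\sqrt\hbar(\dot q\cdot\eta-\dot p\cdot y)\bigr]. \tag{3.1}$$

We use the following standard facts about quadratic Hamiltonians in any dimension $\nu$, see [Fol89, Ch. 4] and [CR06]. Let $Q(t,X)$ be a real quadratic form on $\mathbb R^{2\nu}$ depending smoothly on $t$, and let $F(t)$ be its linear Hamiltonian flow. There are unitaries $V(t)$ preserving $\mathscr S$, with $V(0)=1$, such that $V(t)u$ is $C^1$ in $\mathscr S$ for $u\in\mathscr S$, and

$$i\dot V=\operatorname{op}[Q]\,V,\qquad \operatorname{op}[a]\,V=V\operatorname{op}[a\circ F] \tag{3.2}$$

for every tempered symbol $a$. In terms of the blocks of $F$, with positions first,

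$$V(t)\gamma_B=e^{i\pi\sigma(t)/2}\gamma_{B(t)},\qquad B(t)=(F_{21}+F_{22}B)(F_{11}+F_{12}B)^{-1}. \tag{3.3}$$

Here $\sigma=-\frac1\pi\arg\det(F_{11}+F_{12}B)$ is the Maslov phase, continuous with $\sigma(0)=0$.

### 3.2 Spin-coherent states

For $\mathbf n\in\mathrm S^2$ choose $g_{\mathbf n}\in\mathrm{SU}(2)$ with $g_{\mathbf n}\sigma_3g_{\mathbf n}^{-1}=\mathbf n\cdot\boldsymbol\sigma$. Then $\phi_{\mathbf n}=\pi_s(g_{\mathbf n})|s,s\rangle$, where $|s,s\rangle$ is the normalised highest weight vector.

Along the trajectory define $g(t)$, $D(t)$ and a positively oriented orthonormal frame $\mathbf f_k(t)$ by

$$i\dot g=\tfrac12\,\mathbf C(z(t))\cdot\boldsymbol\sigma\,g,\quad g(0)=g_{\mathbf n(0)},\qquad D=\pi_s(g),\qquad \mathbf f_k\cdot\boldsymbol\sigma=g\sigma_kg^{-1}.$$

Then $\dot{\mathbf f}_k=\mathbf C\times\mathbf f_k$, so $\mathbf f_3(t)=\mathbf n(t)$. Hence $g(t)=g_{\mathbf n(t)}e^{i\varrho(t)\sigma_3/2}$, which defines the spin angle $\varrho$ of [BG05]. Consequently

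$$i\hbar\dot D=\mathbf C(z(t))\cdot\hat{\mathbf S}\,D,\qquad D^*\hat{\mathbf S}D=\sum_k\mathbf f_k\hat S_k,\qquad D|s,s\rangle=e^{is\varrho}\phi_{\mathbf n(t)}. \tag{3.4}$$

In regime (II) we replace the spin by one more position variable $y_0$, following [Dys56, Mal58]. Put $\beta=(y_0+i\eta_0)/\sqrt2$, so that $b=\operatorname{op}[\beta]$ is the annihilation operator. The Hermite functions $\chi_k=(b^*)^k\pi^{-1/4}e^{-y_0^2/2}$ form an orthogonal basis of $L^2(\mathbb R)$, with $\|\chi_k\|^2=k!$. Writing $\hat S_\pm=\hat S_1\pm i\hat S_2$, define

$$J\chi_k=(2S\hbar)^{-k/2}\hat S_-^k|s,s\rangle,\qquad k\ge0.$$

We also need three polynomials in $(y_0,\eta_0,\varepsilon)$:

$$\Sigma_-=\sqrt{2S}\,\bar\beta,\qquad \Sigma_+=\sqrt{2S}\,\beta\Bigl(1-\frac{|\beta|^2-\varepsilon^2}{2S}\Bigr),\qquad \Sigma_3=S-|\beta|^2+\frac{\varepsilon^2}2. \tag{3.5}$$

**Lemma 3.1.** *The map $J:L^2(\mathbb R)\to\mathbb C^{2s+1}$ is a contraction, and $\|Ju\|\to\|u\|$ for each $u$ as $s\to\infty$. On $\mathscr S$,*

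$$\hat S_aJ=J\operatorname{op}[\Sigma_a(\sqrt\hbar\beta,\sqrt\hbar)],\qquad a\in\{+,-,3\}. \tag{3.6}$$

*Proof.* The vector $\hat S_-^k|s,s\rangle$ has weight $s-k$ and vanishes for $k>2s$. For all $k\ge1$ the commutation relations give

$$\hat S_+\hat S_-^k|s,s\rangle=\hbar^2k(2s-k+1)\,\hat S_-^{k-1}|s,s\rangle.$$

So the vectors $J\chi_k$ are orthogonal, and $\|J\chi_k\|^2/k!=\prod_{0\le j<k}(1-\frac j{2s})$. This product lies in $[0,1]$ and tends to $1$, which proves the first two claims.

The same relations show that

$$\hat S_-J=\sqrt{2S\hbar}\,Jb^*,\qquad \hat S_+J=\sqrt{2S\hbar}\,J\Bigl(b-\frac{b^*b^2}{2s}\Bigr),\qquad \hat S_3J=J(S-\hbar b^*b)$$

on each $\chi_k$, and hence on $\mathscr S$. The Weyl symbols of $b^*b$ and $b^*b^2$ are $|\beta|^2-\frac12$ and $\beta(|\beta|^2-1)$, which gives (3.6). ∎

We also write $J$ for $1\otimes J:L^2(\mathbb R^{d+1})\to\mathcal H$. It has the same properties, and it maps $\mathscr S$ continuously to $\mathscr S$.

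## 4 Time evolution of coherent states

The first steps are common to both regimes. We follow the classical motion with the unitary operator

$$W(t)=e^{iR_0(t)/\hbar}\,T_{z(t)}\otimes D(t),\qquad R_0(t)=\int_0^t\bigl(p\cdot\dot q-H_0(z)\bigr)\,\mathrm dt'.$$

Thus $\psi(0)=W(0)(\gamma_B\otimes|s,s\rangle)$. With $z$, $\mathbf n$ and $\mathbf f_k$ taken at time $t$, put

$$\begin{aligned}h(t,w)&=H_{\rm so}(z+w,\mathbf n)-H_{\rm so}(z,\mathbf n)-\partial_zH_{\rm so}(z,\mathbf n)\cdot w,\\ c_k(t,w)&=\mathbf f_k\cdot\bigl(\mathbf C(z+w)-\mathbf C(z)\bigr).\end{aligned} \tag{4.1}$$

Near $w=0$ we have $h=O(|w|^2)$ and $c_k=O(|w|)$. Let $Q_0$ be the quadratic part of $h$, with flow $F_0$ and propagator $V_0$. In both regimes the approximate Hamiltonian of [BG05] has the symbol

$$H_Q(t,z+w)=H_0(z)+\partial_zH_{\rm so}(z,\mathbf n)\cdot w+Q_0(t,w)+\mathbf C(z)\cdot\hat{\mathbf S}. \tag{4.2}$$

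**Proposition 4.1.** *Let $G=h+c_1\hat S_1+c_2\hat S_2+c_3(\hat S_3-S)$. Every $C^1$ curve $u$ in $\mathscr S$ satisfies*

$$(\hat H-i\hbar\partial_t)Wu=W\bigl(\operatorname{op}[G(t,\sqrt\hbar w)]-i\hbar\partial_t\bigr)u. \tag{4.3}$$

*The propagator of $\operatorname{op}_\hbar[H_Q]$ is $\hat U_Q(t)=W(t)V_0(t)W(0)^*$. With $B(t)$ and $\sigma(t)$ given by (3.3) for $F_0$,*

$$\psi_Q(t):=\hat U_Q(t)\psi(0)=e^{i(R_0/\hbar+s\varrho+\pi\sigma/2)}\,\varphi^{B(t)}_{z(t)}\otimes\phi_{\mathbf n(t)}. \tag{4.4}$$

*Proof.* By (2.2), (3.1) and (3.4),

$$\begin{aligned}W^*\hat HW&=\operatorname{op}\Bigl[H_0(z+\sqrt\hbar w)+\sum_k\mathbf f_k\cdot\mathbf C(z+\sqrt\hbar w)\,\hat S_k\Bigr],\\ i\hbar W^*\dot W&=\operatorname{op}\Bigl[H_0(z)+\sqrt\hbar\,\partial_zH_{\rm so}\cdot w+\sum_k\mathbf f_k\cdot\mathbf C(z)\,\hat S_k\Bigr].\end{aligned}$$

Subtracting gives (4.3). With $H_Q$ in place of $H$ the difference is $\hbar\operatorname{op}[Q_0]$, which gives $\hat U_Q$. Formula (4.4) then follows from (3.3) and (3.4). ∎

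The next lemma is the only estimate on Weyl operators that we need. We write $Z=(X,\varepsilon)\in\mathbb R^{2\nu}\times\mathbb R$ and allow symbols with values in matrices of a fixed size.

**Lemma 4.2.** *Let $f(Z)$ be smooth, with $\partial^\alpha f(0)=0$ for $|\alpha|<k$ and $|\partial^\alpha f|\le C_\alpha\langle Z\rangle^r$ for $|\alpha|\ge k$, where $r\ge0$. Let $F$ be a real matrix with $\sqrt\hbar\max(1,\|F\|)\le\kappa\le\kappa_0$. Then for $v$ in a finite-dimensional space $\mathcal P\subset\mathscr S$,*

$$\|\operatorname{op}[f(\sqrt\hbar FX,\sqrt\hbar)]\,v\|\le C\kappa^k\|v\|,$$

*where $C$ depends only on $k$, $r$, $\kappa_0$, $\mathcal P$ and the $C_\alpha$. If $f$ is a homogeneous polynomial of degree $k$, no upper bound on $\kappa$ is needed.*

*Proof.* Put $Z=\sqrt\hbar(FX,1)$ and $a(X)=f(Z)$, so that $|Z|\le\kappa\langle X\rangle$. Taylor's formula gives $|\partial^\alpha f(Z)|\lesssim|Z|^{\max(k-|\alpha|,0)}\langle Z\rangle^r$. Each derivative in $X$ produces a factor $O(\kappa)$. Hence

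$$|\partial^\alpha a(X)|\lesssim\kappa^{\max(k,|\alpha|)}\langle X\rangle^k\langle Z\rangle^r\lesssim\kappa^k\langle X\rangle^{k+r}.$$

For a homogeneous polynomial one can take $r=0$ and $|\alpha|\le k$, so $\kappa_0$ is not used.

Write $a=\langle X\rangle^{2L}a_0$, where $L$ is an integer with $2L>k+r+\nu$. Then $\|\partial^\alpha a_0\|_{L^2}\lesssim\kappa^k$ for all $\alpha$. We remove the polynomial factor $\langle X\rangle^{2L}$ with the identities

$$\operatorname{op}[y_jg]=\operatorname{op}[g]\operatorname{op}[y_j]+\tfrac i2\operatorname{op}[\partial_{\eta_j}g],\qquad \operatorname{op}[\eta_jg]=\operatorname{op}[g]\operatorname{op}[\eta_j]-\tfrac i2\operatorname{op}[\partial_{y_j}g].$$

They express $\operatorname{op}[a]v$ as a finite sum $\sum_\alpha\operatorname{op}[\partial^\alpha a_0]\,L_\alpha v$, where the $L_\alpha$ are fixed differential operators with polynomial coefficients. On $\mathcal P$ we have $\|L_\alpha v\|\lesssim\|v\|$. Plancherel's theorem gives $\|\operatorname{op}[g]\|\le\|\operatorname{op}[g]\|_{\rm HS}=(2\pi)^{-\nu/2}\|g\|_{L^2}$, and the claim follows. ∎

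Let $E$ be a fixed finite-dimensional Hilbert space. We call a smooth, $\hbar$-independent function $K(t,Z)\in\operatorname{End}E$ *admissible* if:

1. for some $r\ge0$ and all $\alpha$, $|\partial_Z^\alpha K|\lesssim\langle Z\rangle^r$;
2. its Taylor polynomial of degree two at $Z=0$ is a real scalar quadratic form $Q(t,X)$.

The function $K$ need not be hermitian. Let $F$ and $V$ be the flow and the propagator of $Q$, and put

$$\theta(t)=\sup_{t'\le t}\|F(t')\|_{\rm HS}\ge1,\qquad \kappa=\sqrt\hbar\,\theta,\qquad \tau=t\,\theta^2.$$

Fix a vector $v_0=\gamma\otimes e$, where $\gamma$ is a Gaussian on $\mathbb R^\nu$ as in section 3.1 and $e\in E$. Let $\mathcal P_l$ be the space of products of $\gamma$ with $E$-valued polynomials of degree at most $l$.

**Proposition 4.3.** *Let $K$ be admissible. Let $\Lambda(t):L^2(\mathbb R^\nu)\otimes E\to\mathcal H$ be contractions that take $C^1$ curves $u$ in $\mathscr S$ to $C^1$ curves in $\mathscr S$. Suppose that $\Lambda(0)v_0=\psi(0)$ and*

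$$(\hat H-i\hbar\partial_t)\Lambda u=\Lambda\bigl(\operatorname{op}[K(t,\sqrt\hbar X,\sqrt\hbar)]-i\hbar\partial_t\bigr)u. \tag{4.5}$$

*Then for $j\ge1$ there are $v_j(t)\in\mathcal P_{3j}$, with $\hbar^{-j/2}v_j$ independent of $\hbar$ and*

$$\|v_j\|\lesssim\kappa^j\tau(1+\tau)^{j-1}, \tag{4.6}$$

*such that $\psi_N=\Lambda V(v_0+\dots+v_{N-1})$ satisfies, for all $N\ge1$ and $t\ge0$,*

$$\|\psi(t)-\psi_N(t)\|\le C_N\sum_{j=1}^N\Bigl(\frac t\hbar\Bigr)^j\bigl(\sqrt\hbar\,\theta(t)\bigr)^{2j+N}. \tag{4.7}$$

*Proof.* Let $K_k$ be the term of degree $k$ in the Taylor series of $K$ at $Z=0$, and let $K_{\ge k}=K-\sum_{j<k}K_j$. Put

$$A_k=\hbar^{-1}\operatorname{op}[K_{k+2}(t,\sqrt\hbar F(t)X,\sqrt\hbar)],$$

and define $A_{\ge k}$ in the same way from $K_{\ge k+2}$. By (4.5) and (3.2),

$$(\hat H-i\hbar\partial_t)\Lambda Vv=\hbar\,\Lambda V(A_{\ge1}-i\partial_t)v. \tag{4.8}$$

On each $\mathcal P_l$, Lemma 4.2 with $\kappa_0=\theta(1)$ gives

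$$\|A_kv\|\lesssim\theta^2\kappa^k\|v\|\quad\text{always},\qquad \|A_{\ge k}v\|\lesssim\theta^2\kappa^k\|v\|\quad\text{if }\kappa\le\theta(1). \tag{4.9}$$

Define recursively

$$v_j(t)=-i\int_0^t\sum_{k=1}^jA_k(t')\,v_{j-k}(t')\,\mathrm dt'.$$

The symbol of $A_k$ is $\hbar^{k/2}$ times an $\hbar$-independent polynomial of degree at most $k+2\le3k$. So $v_j$ lies in $\mathcal P_{3j}$ and has the stated dependence on $\hbar$. Since $\theta$, $\kappa$ and $\tau$ are non-decreasing in $t$, (4.6) follows from (4.9) by induction.

The sum in (4.7) equals $\kappa^N(\tau+\dots+\tau^N)$. It therefore suffices to bound the error by a multiple of $\kappa^N\tau(1+\tau)^{N-1}$. The recursion gives

$$(A_{\ge1}-i\partial_t)\sum_{j=0}^{N-1}v_j=\sum_{j=0}^{N-1}A_{\ge N-j}\,v_j.$$

If $\kappa(t)\le\theta(1)$, then by (4.6) and (4.9) the right-hand side has norm $\lesssim\theta^2\kappa^N(1+\tau)^{N-1}$ on $[0,t]$. Now (4.8) and (2.4) give the required bound.

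If $\kappa(t)>\theta(1)$, then $t>1$, and so $\kappa,\tau\ge1$. In this case $\|\psi\|+\|\psi_N\|\lesssim\kappa^{N-1}(1+\tau)^{N-1}$ by (4.6), which is enough. ∎

### 4.1 Semiclassics with fixed spin

In regime (I) the spin operators carry a factor $\hbar=\varepsilon^2$. The coupling terms in $G$ therefore vanish to third order in $(w,\varepsilon)$, and Proposition 4.3 applies directly.

**Theorem 4.4.** *Assume (2.1) and (I), and let $\theta(t)=\sup_{t'\le t}\|\mathrm D\Phi_0^{t'}(z(0))\|_{\rm HS}$.*

*(a) There are matrix-valued polynomials $P_j(t,x)$, of degree at most $3j$ in $x$, such that*

$$\psi_N(t)=\psi_Q(t)+\sum_{j=1}^{N-1}\hat U_Q(t)P_j(t)\psi(0)$$

*satisfies (4.7) for all $N\ge1$ and $t\ge0$. In particular,*

$$\|\psi(t)-\psi_Q(t)\|\le C_1\sqrt\hbar\,t\,\theta(t)^3.$$

*(b) If the trajectory has maximal Lyapunov exponent $\lambda>0$, the bound (4.7) tends to zero uniformly for $t\le\frac a{6\lambda}|\log\hbar|$, for any $a<1$. On a KAM torus it tends to zero for $t=o(\hbar^{-1/8})$.*

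*(c) The state $\psi_N$ is localised on the trajectory. More precisely, as long as $\sqrt\hbar(1+t)\theta^3\le1$, we have $\|\psi_N-\psi_Q\|\lesssim\sqrt\hbar\,t\,\theta^3$ and*

$$\|\hat Y\psi_N\|\lesssim(\sqrt\hbar\,\theta)^l \tag{4.10}$$

*for every product $\hat Y$ of $l$ components of $(\hat x,\hat\xi)-z(t)$.*

*Proof.* (a) Take $\nu=d$, $E=\mathbb C^{2s+1}$, $\Lambda=W$, $v_0=\gamma_B\otimes|s,s\rangle$ and

$$K(t,w,\varepsilon)=h(t,w)+\varepsilon^2\sum_kc_k(t,w)\,\mathrm d\pi_s(\sigma_k/2).$$

By (2.3) and (4.1) this is admissible, with $Q=Q_0$ and $F=\mathrm D\Phi_0^t(z(0))$. Condition (4.5) is (4.3). Since $v_j\in\mathcal P_{3j}$, we can write $W(0)v_j=P_j\psi(0)$ with $P_j$ as stated. Then $WV_0v_j=\hat U_QP_j\psi(0)$.

(b) The bound (4.7) is $\lesssim(\sqrt\hbar(1+t)\theta^3)^N$. For every $\lambda'>\lambda$ we have $(1+t)\theta^3\lesssim e^{3\lambda't}$, and we choose $\lambda'$ with $a\lambda'<\lambda$. On a KAM torus $\theta\lesssim1+t$, as recalled in the appendix.

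(c) Here $\kappa(1+\tau)\le1$, so (4.6) gives the first claim and $\|v_j\|\lesssim1$. When a factor of $\hat Y$ is moved through $WV_0$, it becomes a component of $\operatorname{op}[\sqrt\hbar Fw]$. This maps $\mathcal P_j$ to $\mathcal P_{j+1}$ with norm $O(\kappa)$. ∎

This proves Theorems 4.3 and 4.4 of [BG05]. In their notation $P_j$ is $p_{3j,j}$, and the other $p_{kj}$ can be taken to be zero.

Their Theorem 4.4 is printed with the sum in (4.7) ending at $N-1$, although the remainder estimate preceding it is the term $j=N$. For $N\ge2$ and bounded times the two sums are comparable, but in general that term is needed. To see this, take $d=1$, $H_0=x^3$, $\mathbf C=0$ and $z(0)=0$. Then $\theta$ is constant, and at $t=\hbar^{-1/2}$ the terms with $j<N$ tend to zero. At this time $W^*\psi=e^{-iy^3}v_0$. This has a fixed positive distance from $\mathcal P_{3N-3}$, which contains $W^*\psi_N$ for every approximant of the form allowed in [BG05].

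### 4.2 Semiclassics with $\hbar s$ fixed

We first show why the statement has to change, by a variant of Robert's argument [Rob24]. Take $d=1$, $H_0=0$ and $\mathbf C=(\sin x,0,0)$, so that (2.1) and (II) hold with $m=1$. Start at $z=0$ and $\mathbf n=(0,0,1)$, with $B=i$. Then

$$\psi(t,x)=\varphi^i_0(x)\,e^{-it\sin x\,\hat S_1/\hbar}|s,s\rangle.$$

In the variable $y=x/\sqrt\hbar$, the orbital density matrix of this state has the kernel

$$\gamma_i(y)\gamma_i(y')\cos^{2s}\Bigl(\frac t2\bigl(\sin(\sqrt\hbar y)-\sin(\sqrt\hbar y')\bigr)\Bigr)\ \longrightarrow\ \gamma_i(y)\gamma_i(y')\,e^{-St^2(y-y')^2/4}.$$

The limit holds in $L^2(\mathbb R^2)$ by dominated convergence, and it has infinite rank for $t>0$. The approximants in Theorems 4.7 and 4.8 of [BG05] are sums of a bounded number of product vectors, so their orbital density matrices have bounded rank. Their distance from $\psi(t)$ therefore cannot tend to zero.

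The correct approximation comes from inserting (3.6) into (4.3). Let $X=(y,y_0,\eta,\eta_0)$ and $c=c_1+ic_2$. Replacing the spin operators in $G$ by the polynomials (3.5) gives the scalar symbol

$$K=h+\tfrac12\bigl(c\,\Sigma_-+\bar c\,\Sigma_+\bigr)+c_3(\Sigma_3-S). \tag{4.11}$$

Let $c_k'(t,w)$ be the linear part of $c_k$. The Taylor polynomial of $K$ of degree two is the real form

$$Q=Q_0(t,w)+\sqrt S\,\bigl(c_1'(t,w)\,y_0+c_2'(t,w)\,\eta_0\bigr). \tag{4.12}$$

The appendix shows that its flow $F$ is the full differential $\mathrm D\Phi^t_{\rm so}$, written in orthonormal frames for the metric $\mathrm dz^2+S\,\mathrm d\mathbf n^2$. Let $V$ be its propagator on $L^2(\mathbb R^{d+1})$.

**Theorem 4.5.** *Assume (2.1) and (II), and let $\theta(t)=\sup_{t'\le t}\|\mathrm D\Phi_{\rm so}^{t'}(z(0),\mathbf n(0))\|_{\rm HS}$. There are $\hbar$-independent polynomials $P_j(t,y,y_0)$, of degree at most $3j$ in $(y,y_0)$, such that*

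$$\psi_N(t)=W(t)\,J\,V(t)\Bigl(1+\sum_{j=1}^{N-1}\hbar^{j/2}P_j(t)\Bigr)(\gamma_B\otimes\chi_0)$$

*satisfies (4.7) for all $N\ge1$ and $t\ge0$. In particular,*

$$\|\psi(t)-\psi_1(t)\|\le C_1\sqrt\hbar\,t\,\theta(t)^3.$$

*The time scales of Theorem 4.4(b) hold for the flow $\Phi^t_{\rm so}$. As long as $\sqrt\hbar(1+t)\theta^3\le1$, the bound (4.10) holds for all products of $l$ components of $(\hat x,\hat\xi)-z(t)$ and $\hat{\mathbf S}-S\mathbf n(t)$.*

*Proof.* Apply Proposition 4.3 with $\nu=d+1$, $E=\mathbb C$, $\Lambda=WJ$ and $v_0=\gamma_B\otimes\chi_0$. The symbol (4.11) is admissible by (2.3) and (4.12). By Lemma 3.1, $\Lambda$ is a contraction and (4.3) implies (4.5). This proves (4.7), and the time scales follow as before.

By (3.1), (3.4) and (3.6), a factor of $\hat Y$ moved through $WJV$ becomes $\operatorname{op}[f(\sqrt\hbar FX,\sqrt\hbar)]$. Here $f$ is a polynomial of degree at most three with bounded coefficients and $f(0)=0$. By Lemma 4.2 this operator maps $\mathcal P_j$ to $\mathcal P_{j+3}$ with norm $O(\kappa)$. ∎

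It remains to decide when the product state (4.4) is a valid approximation. With $B(t)$ as in (4.4), put

$$\zeta(t)=\partial_yc(t,0)+B(t)\,\partial_\eta c(t,0)\in\mathbb C^d,\qquad \theta_0(t)=\sup_{t'\le t}\|F_0(t')\|_{\rm HS}.$$

The function $\theta_0$ is the one used in Theorem 4.7 of [BG05].

**Theorem 4.6.** *Assume (2.1) and (II), and let $0<T\le\infty$. If $\zeta=0$ on $[0,T)$, then on this interval $\psi_Q=\psi_1$ and*

$$\|\psi(t)-\psi_Q(t)\|\lesssim\sqrt\hbar\,t\,\theta_0(t)^3.$$

*Otherwise there is a time $t<T$ at which $\|\psi(t)-\psi_Q(t)\|$ has a positive limit as $\hbar\to0$.*

*Proof.* We have $\psi_Q=WJu$ with $u=V_0\gamma_B\otimes\chi_0$. Since $b\chi_0=0$ and $-i\nabla\gamma_{B(t)}=B(t)y\,\gamma_{B(t)}$,

$$(\operatorname{op}[Q]-i\partial_t)u=\operatorname{op}[Q-Q_0]u=\sqrt{S/2}\;(\zeta\cdot y)\,V_0\gamma_B\otimes\chi_1.$$

Thus $u=Vv_0$ on $[0,T)$ if and only if $\zeta$ vanishes there.

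Suppose that it does. Then (4.5) gives

$$(\hat H-i\hbar\partial_t)\psi_Q=WJ\operatorname{op}[K_{\ge3}(t,\sqrt\hbar X,\sqrt\hbar)]\,(V_0\otimes1)v_0.$$

Apply (3.2) and Lemma 4.2 with the matrix $F_0\oplus1$. If $\sqrt\hbar\,\theta_0(t)\le\theta_0(1)$, the right-hand side has norm $\lesssim(\sqrt\hbar\,\theta_0)^3$, and (2.4) gives the estimate. If not, then $\sqrt\hbar\,t\,\theta_0^3\ge1$ and the estimate is trivial.

If $\zeta$ does not vanish identically, choose $t<T$ with $u(t)\ne V(t)v_0$. Both vectors are independent of $\hbar$. By Theorem 4.5 and Lemma 3.1,

$$\|\psi-\psi_Q\|=\|J(Vv_0-u)\|+O(\sqrt\hbar)\ \longrightarrow\ \|Vv_0-u\|>0.\qquad∎$$

## 5 Discussion

The two regimes differ in the degree that the transverse coupling $c_1\hat S_1+c_2\hat S_2$ has in the Taylor expansion. For fixed $s$ it is cubic and enters only the corrections. For fixed $\hbar s$ one has $\|\hat S_1|s,s\rangle\|=\sqrt{S\hbar/2}$, so the spin fluctuates on the same scale as position and momentum. The coupling is then quadratic and belongs in (4.12). Lemma 4.5 of [BG05] assigns this fluctuation the size $\hbar$, which is the error identified in [Rob24].

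By (3.3), the leading term for large spin is the image under $WJ$ of a Gaussian in $d+1$ variables. Its mixed terms in $y$ and $y_0$ describe the entanglement of orbit and spin.

The stability exponent can change as well. For $H_0=0$ and $\mathbf C=(\sin x,-\sin\xi,0)$, the point $z=0$, $\mathbf n=(0,0,1)$ is fixed and $Q_0=0$. However, $Q=\sqrt S(yy_0-\eta\eta_0)$ has Lyapunov exponent $\sqrt S$.

Suppose instead that all first derivatives of $\mathbf C$ at $z(t)$ are parallel to $\mathbf n(t)$, as for a field of constant direction with the spin aligned to it. Then $Q=Q_0$ and $\theta$ is comparable to $\theta_0$. In this case Theorem 4.5 gives an expansion to all orders with the leading term and the time scales stated by Bolte and Glaser.

## Appendix: Linear stability of the spin-orbit flow

In regime (II) write a tangent vector at $(z(t),\mathbf n(t))$ as

$$\delta z=w,\qquad \delta\mathbf n=S^{-1/2}(y_0\mathbf f_1+\eta_0\mathbf f_2).$$

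The variation of $\mathbf C$ is $\delta\mathbf C=\sum_kc_k'(t,w)\mathbf f_k$. Linearising the first two equations of (2.2) gives Hamilton's equations in $w$ for the function $Q_0+S\,\delta\mathbf n\cdot\delta\mathbf C$, which equals $Q$. The third equation gives

$$\partial_t\,\delta\mathbf n=\mathbf C\times\delta\mathbf n+\delta\mathbf C\times\mathbf f_3.$$

Since $\dot{\mathbf f}_k=\mathbf C\times\mathbf f_k$, this reduces to

$$\dot y_0=\sqrt S\,c_2'=\partial_{\eta_0}Q,\qquad \dot\eta_0=-\sqrt S\,c_1'=-\partial_{y_0}Q.$$

So the flow of (4.12) is $\mathrm D\Phi^t_{\rm so}$.

In both regimes the coefficients of $Q$ are bounded, by (2.3). Gronwall's inequality then shows that $\lambda=\limsup_{t\to\infty}t^{-1}\log\|F(t)\|$ is finite.

Near a KAM torus there are canonical coordinates $(I,\vartheta)$ in which the torus is $I=0$ and the Hamiltonian is $\text{const}+\omega\cdot I+O(|I|^2)$. Along the torus the linearised equations read $\delta\dot I=0$ and $\delta\dot\vartheta=O(|\delta I|)$. Hence $\theta(t)\lesssim1+t$.
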